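# Minimal mobility and nonlinear drift of driven impurities in one-dimensional quantum liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity pulled through a one-dimensional quantum liquid radiates sound and drifts. The depleton theory of this drift assumes local equilibrium around the impurity and linear phonons elsewhere. We treat the many-body Schrödinger equation without either assumption. For every impurity mass and every repulsive contact coupling, the zero-temperature mobility is at least $\sigma_0/\theta$, where $\sigma_0=1/2nmc$ and $\theta$ is given explicitly by the equation of state. For an impenetrable impurity it is also at most $\theta\sigma_0$. The factor $\theta$ equals one in the Tonks–Girardeau and Calogero–Sutherland liquids, so there the bound is sharp. For an impenetrable impurity of any mass in the Tonks–Girardeau gas we prove the nonlinear law $F=2nmcV(1+V^2/3c^2)$ for $F<7nmc^2/3$. It corrects the finite-force prediction of the depleton theory over its whole range.

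## I. Introduction

Cold-atom experiments can apply a constant force to a few foreign atoms in a one-dimensional gas and follow their motion [1,2]. In a strongly repulsive Bose gas the impurity velocity was seen to oscillate, although no lattice was present, and to settle toward a finite drift [2]. Similar oscillations have been observed for solitons [3].

These Bloch oscillations were predicted in Ref. [4]. They arise because the lowest energy at a given momentum is periodic, with period $2\pi n$. Here $n$ is the density of the liquid and $\hbar=1$. Schecter, Gangardt and Kamenev (SGK) [5,6] found that radiation of sound adds a drift $V_D=\sigma F$. They expressed the mobility $\sigma$ through the dispersion of the dressed impurity, which they called the depleton. At strong coupling their formula reduces to

$$\sigma_0=\frac1{2nmc}=\frac{K}{2\pi n^2},\tag{1}$$

where $m$ is the mass of a host particle, $c$ is the sound velocity and $K=\pi n/mc$ is the Luttinger parameter. Castro Neto and Fisher had obtained this value in linear response [7]. For the same regime SGK proposed the finite-force relation

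$$F=\frac{2nmc\,V_D}{1-V_D^2/c^2},\tag{2}$$

to be used below $F_{\max}=2nmc^2$.

The derivation assumes that the impurity follows its lowest branch and that the surrounding liquid responds linearly. Both assumptions have been questioned. Kinetic theory gives a different picture for light impurities [8], and many-body adiabaticity fails at any fixed force in a large system [9]. Mean-field simulations of a weakly interacting gas confirm Eq. (1) but not the nonlinear corrections [10]. Generalized hydrodynamics has been applied to the integrable equal-mass case [11]. The rigorous results of Ref. [12] concern the velocity of an undriven impurity.

Here we derive the drift from the microscopic Hamiltonian, which is in general not integrable. The force stays fixed while the system size and the observation time grow. We reach three conclusions.

1. No impurity, whatever its mass and coupling, has a mobility below $\sigma_0/\theta$. The factor $\theta\ge1$ follows from the equation of state of the liquid.
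2. An impenetrable impurity has a mobility of at most $\theta\sigma_0$. In scale-invariant liquids $\theta=1$, which proves Eq. (1) and shows that it is the smallest possible mobility.
3. In the Tonks–Girardeau gas an impenetrable impurity of any mass drifts with the velocity $V$ that solves

$$F=2nmc\,V\left(1+\frac{V^2}{3c^2}\right),\qquad 0<F<\tfrac76F_{\max}.\tag{3}$$

The right-hand side of Eq. (3) is the known drag on a reflecting barrier moved at a prescribed speed [13]. What is new is that a quantum particle, free to recoil and to heat the gas, obeys it. Classical piston theorems such as Ref. [14] need a mass that grows with the system. Our treatment of small forces is a zero-temperature relative of the relative-entropy method [15], with the factor $\theta$ taking the place of its ergodicity hypothesis.

Section II explains the results qualitatively. Section III sets up the model, and Section IV gives the equilibrium inequality on which the proofs rest. Small forces are treated in Section V and finite forces in Section VI. Section VII discusses the results, and two appendices contain the technical steps.

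## II. Qualitative analysis

The arguments of this section are not used in the proofs.

After a time $t$ the force has supplied a momentum $Ft$. If the disturbance travels with the speed of sound, this momentum is carried by a mass of at most $2nmct$. The kinetic energy is then at least $F^2t/4nmc$, and a sound wave stores an equal energy in compression. The total is paid for by the work $FX$, so the displacement obeys $X\ge\sigma_0Ft$. Equality requires a uniform flow inside the sound cone, which is the flow made by a piston.

The same lower limit is implicit in the SGK formula. Let $\Phi$ be the phase drop across the depleton and $N_d$ the number of expelled particles. Put $\kappa=K/\pi$ and $\Lambda_\pm=(\sqrt\kappa\,\Phi\pm N_d/\sqrt\kappa)/\sqrt2$. The formula reads

$$\sigma=\frac12\sum_\pm\overline{\frac{(\partial_P\Lambda_\pm)^2}{1\mp V/c}},$$

where the bar is the average over one period of the momentum $P$. Over this period $\Phi$ advances by $2\pi$, $N_d$ returns to its initial value, and $\overline V=0$. The Cauchy–Schwarz inequality therefore gives $\sigma\ge\kappa/2n^2=\sigma_0$. This parallels the minimal dissipation of quantum pumps [16].

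Neither argument is a proof. A continuum liquid has no strict sound cone, and away from equilibrium its stress is not a function of its density. We avoid the first difficulty by using local conservation laws. For the second, we show that any departure of the stress from the equilibrium pressure costs a calculable energy.

## III. Hamiltonian of the driven impurity

### A. Model and drift velocity

Consider $N=nL$ bosons on a ring of length $L$, and an impurity of mass $M$ with coordinate $X$. With $x_0=X$, $m_0=M$ and $m_i=m$ for $i\ge1$,

$$H=H_0-FX,\qquad H_0=\sum_{i=0}^N\frac{\hat p_i^2}{2m_i}+\sum_{1\le i<j}W(x_i-x_j)+G\sum_{i\ge1}\delta(x_i-X).\tag{4}$$

The coordinate $X$ runs over the real line and enters the interaction modulo $L$. We allow any $M>0$ and $0\le G\le\infty$, and take $F>0$. The pair potential is one of the following:

- $W=g\delta(x)$ with $0<g\le\infty$, the Lieb–Liniger gas, to which we assign the exponent $s=1$;
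- $W=g|x|^{-s}$ with $g>0$ and $s>1$, summed over periodic images.

An infinite coupling means a Dirichlet condition.

We take the following from equilibrium theory [17]. The ground-state energy per length has a convex thermodynamic limit $e(n)$, which is the same for periodic, Dirichlet and Neumann boundary conditions. The grand-canonical energy per length tends to its Legendre transform.

We assume that $e$ is twice continuously differentiable near $n$, with $e''>0$. The exact solutions [18] show this for contact and inverse-square interactions. The pressure is $p=ne'-e$, and $mc^2=ne''$. The ground-state energy of $H_0$ is $E_0=Le(n)+o(L)$.

The initial state is a localized wave packet of the ground state,

$$\Psi_0=\sqrt L\,\varphi(X)\,\Phi_0 .$$

Here $\Phi_0$ is the positive, translation-invariant ground state on the ring, and $\varphi$ is smooth, normalized and of fixed compact support. We observe the motion up to a time $T=\tau L/c$ and let $L\to\infty$ at fixed $n,F,M,G$ and $\tau$. The number $\tau>0$ may be arbitrarily small, so that sound does not go around the ring. The interval contains arbitrarily many Bloch periods. We define

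$$V_D=\frac2{T^2}\int_0^T\langle X(t)\rangle\,dt.\tag{5}$$

For uniform motion with bounded oscillations, this tends to the mean velocity. In the derivations we set $c=1$ and use the dimensionless force $f=F/nmc^2$.

### B. Conservation laws

The operators $H$ and $P-Ft$, with $P=\sum_{i\ge0}\hat p_i$, are conserved. Initially $\|P\Psi_0\|=O(1)$. The vector $(H_0-E_0)\Psi_0$ consists of the terms $\varphi''\Phi_0$ and $\varphi'\partial_X\Phi_0$, so its norm is $O(\sqrt{E_0})$. Hence at all times

$$\|(H_0-E_0-FX)\Psi_t\|=O(\sqrt L),\qquad\|(P-Ft)\Psi_t\|=O(1).\tag{6}$$

For a real function $\chi$ of the coordinates, the usual localization identity is

$$\langle\chi\Psi|H_0|\chi\Psi\rangle=\operatorname{Re}\langle\chi^2\Psi|H_0|\Psi\rangle+\sum_i\frac{\|(\partial_i\chi)\Psi\|^2}{2m_i}.\tag{7}$$

Choose a smooth $\chi(X)$ equal to one for $X<-1$ and to zero for $X>0$. Since $H_0\ge E_0$, Eqs. (6) and (7) give $F\langle\chi^2X\rangle\ge-O(\sqrt L)$. The impurity therefore makes no macroscopic excursion against the force:

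$$\langle|X|\rangle=\langle X\rangle+o(L).\tag{8}$$

For the local laws we introduce the weighted mass, momentum and stress,

$$\hat\varrho[a]=\sum_{i\ge0}m_ia(x_i),\qquad\hat P[b]=\frac12\sum_{i\ge0}\{b(x_i),\hat p_i\},$$

$$\hat\Pi[\lambda]=\sum_{i\ge0}\frac{\hat p_i\lambda(x_i)\hat p_i}{m_i}+s\sum_{1\le i<j}\bar\lambda_{ij}W(x_i-x_j)+G\lambda(X)\sum_{i\ge1}\delta(x_i-X).$$

Here $\bar\lambda_{ij}$ is the mean of $\lambda$ between the two particles, and infinite couplings contribute no term. For smooth periodic $a(x,t)$ and $b(x,t)$,

$$\frac d{dt}\big\langle\hat\varrho[a]+\hat P[b]\big\rangle=\Big\langle\hat\varrho[a_t]+\hat P[a_x+b_t]+\hat\Pi[b_x]+Fb(X,t)-\sum_i\frac{b_{xxx}(x_i,t)}{4m_i}\Big\rangle.\tag{9}$$

This holds for singular interactions as well. The operator $\hat P[b]$ generates the change of coordinates $x\to x+\epsilon b(x)$, which preserves the form domain of $H_0$, and $i[H_0,\hat P[b]]$ is the derivative of the energy form along this flow.

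When $G=\infty$ no particle can cross the impurity, and we may use unwrapped coordinates $X<x_i<X+L$. Equation (9) then also holds for smooth $a$ with

$$a(x+L,t)=a(x,t)-J(t).\tag{10}$$

Seen on the ring, such a weight jumps by $J$ at the impurity. For finite $G$ we always take $J=0$.

## IV. Energy cost of a disturbance

Adding a uniform stress term to the Hamiltonian multiplies the kinetic energy by $1+2\lambda$ and the interaction by $1+s\lambda$. A change of length scale turns the result into a multiple of the original Hamiltonian at another density. The response of the ground-state energy to stress is thus fixed by $e(n)$. Its second-order part is described by the number

$$\Delta^2=\frac{(3+s)p-2se}{nmc^2}-1\ge0.\tag{11}$$

One may read $c\sqrt{1+\Delta^2}$ as the high-frequency sound velocity. The same quantity appears in the bulk-viscosity sum rule [19].

Let $\alpha,\beta,\lambda$ be weights of small size $O(A)$ that vary on the scale $L$. The weight $\alpha$ may jump at the impurity. In Appendix A we prove that every state satisfies

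$$\frac{\big\langle H_0-E_0+\hat\varrho[\alpha]+\hat P[\beta]+\hat\Pi[\lambda]\big\rangle}{nm}\ge\Big\langle\int dx\Big(\alpha+\frac{p\lambda}{nm}-q\Big)\Big\rangle-o(A^2)L-o(L),\tag{12}$$

where

$$q=\tfrac12\left[\beta^2+(\alpha+\lambda)^2+\Delta^2\lambda^2\right].$$

The remainder $o(A^2)$ depends only on the liquid. The remainder $o(L)$ does not depend on the state. In particular, the state need not be close to local equilibrium.

## V. Drift at small force. Bounds on the mobility

Take $a$ and $b$ to be $AL$ times fixed functions of $x/L$ and $t/L$. Let both vanish at $t=T$, and let $\dot J$ be constant. The last term of Eq. (9) is then negligible. We integrate Eq. (9) over $[0,T]$ and insert Eq. (12) with

$$(\alpha,\beta,\lambda)=(a_t,\ a_x+b_t,\ b_x).$$

The terms are evaluated as follows.

- **Energy.** By Eq. (6), $\langle H_0\rangle-E_0=F\langle X\rangle+o(L)$.
- **Initial value.** Apply Eq. (12) to $\Psi_0$ with the weights $\pm\epsilon(a/L,b/L,0)$ and let $\epsilon\to0$ after $L\to\infty$. This gives $\langle\hat\varrho[a]+\hat P[b]\rangle_{t=0}=nm\int_0^La(x,0)\,dx+o(L^2)$.
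- **Linear terms.** We have $\int b_x\,dx=0$ and $\int_X^{X+L}a_t\,dx=\int_0^La_t\,dx-\dot JX$. After integration over time, $\int_0^La_t\,dx$ cancels the initial value.
- **Position of the jump.** Shifting $X$ by $L$ adds a constant to $\alpha$, which multiplies the conserved mass and is accounted for exactly. We may therefore reduce $X$ to $|X|\le L/2$ in $q$. Moving the jump from $X$ to the origin then changes $\int q\,dx$ by at most $CA^2|X|$.
- **Force.** We have $b(X,t)\ge b(0,t)-CA|X|$.

Using Eq. (8) for the terms with $|X|$, we obtain

$$\big[f+\dot J+CA(f+A)\big]\frac{V_DT^2}2\ge f\int_0^Tb(0,t)\,dt-Q-o(A^2)T^2-o(T^2),\tag{13}$$

where

$$Q=\frac12\int_0^Tdt\int_0^Ldx\left[(a_x+b_t)^2+(a_t+b_x)^2+\Delta^2b_x^2\right].$$

It remains to choose $a$ and $b$. We use piecewise smooth Lipschitz functions. They are understood to be mollified in $x$, with the mollification removed after the limits $L\to\infty$ and $F\to0$. This preserves $J$, and both $Q$ and $b(0,t)$ converge.

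### A. Arbitrary coupling

Let $\phi(z)$ equal $1$ for $z\le0$ and $(1-z/w)_+$ for $z\ge0$. It describes a sound front of width $w$. Define

$$R(x,t)=\begin{cases}(T-t)\,\phi(x-t),&x\ge0,\\(T-t+x)_+,&x\le0.\end{cases}$$

Then $R_t+R_x$ equals $-\phi(x-t)$ for $x>0$ and vanishes for $x<0$. On $|x|\le L/2$ we take

$$a=\frac A2\big[R(x,t)-R(-x,t)\big],\qquad b=\frac A2\big[R(x,t)+R(-x,t)\big].\tag{14}$$

The support fits on the ring if $T+w<L/2$. For this choice $J=0$ and $b(0,t)=A(T-t)$. Furthermore,

$$(a_x+b_t)^2+(a_t+b_x)^2=\frac{A^2}2\phi^2(|x|-t),\qquad|b_x|=\frac A2\Big[(T-t)\,|\phi'(|x|-t)|+\mathbf 1_{|x|<T-t}\Big].$$

The first expression integrates to $A^2(T^2/2+Tw/3)$. In $b_x^2$ the cross term exists only for $t<T/2$, so

$$\iint b_x^2\le\frac{A^2}2\left(\frac{T^3}{3w}+\frac{T^2}2+\frac{3T^2}4\right).$$

We set $w=\Delta T$, or let $w/T\to0$ at the end if $\Delta=0$. This gives

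$$Q\le\frac{A^2T^2}4\,\theta,\qquad\theta=1+\Delta+\frac54\Delta^2.\tag{15}$$

With $A=f/\theta$, the right-hand side of Eq. (13) is at least $f^2T^2/4\theta$ to leading order. We conclude that for every $M$, every $G$ and every $\tau<1/(2+2\Delta)$,

$$\boxed{\ \liminf_{F\to0}\ \liminf_{L\to\infty}\frac{V_D}F\ \ge\ \frac{\sigma_0}\theta\ }\tag{16}$$

The corrections at small $F$ are uniform in $M$ and $G$, because neither $C$ nor the term $o(A^2)$ in Eq. (13) depends on them.

### B. Impenetrable impurity

For $G=\infty$ we can use the jump in Eq. (10). On $0\le x\le L/2$ we interchange the two expressions in Eq. (14):

$$a=\frac A2\big[R(x,t)+R(-x,t)\big],\qquad b=\frac A2\big[R(x,t)-R(-x,t)\big].$$

On the other half of the ring we put $a(x)=-a(L-x)$ and $b(x)=b(L-x)$. Now $b(0,t)=0$ and $J=2A(T-t)$.

The sum $(a_x+b_t)^2+(a_t+b_x)^2$ is the same as before. The two terms of $b_x$ now have opposite signs, so Eq. (15) still holds. Equation (13) becomes

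$$\big[2A-f-CA(f+A)\big]V_D\le\tfrac12A^2\theta+o(A^2)+o(1).$$

Choosing $A=f$, we find for every $M$

$$\boxed{\ \limsup_{F\to0}\ \limsup_{L\to\infty}\frac{V_D}F\ \le\ \theta\,\sigma_0\qquad(G=\infty)\ }\tag{17}$$

### C. Scale-invariant liquids

In the Tonks–Girardeau gas ($g=\infty$) and the Calogero–Sutherland liquid ($s=2$) one has $e\propto n^3$. Then $p=2e$ and $nmc^2=6e$, so $\Delta=0$ and $\theta=1$.

Equations (16) and (17) show that an impenetrable impurity of any mass has exactly the mobility $K/2\pi n^2$, and that no impurity has less. The Calogero–Sutherland coupling is $g=(1-K)/mK^2$, so this covers every $0<K\le1$.

### D. Lieb–Liniger gas

Write $e=n^3\varepsilon(\gamma)/2m$ with $\gamma=mg/n$. Equation (11) gives

$$\Delta^2=\frac{-\gamma^2\varepsilon''}{6\varepsilon-4\gamma\varepsilon'+\gamma^2\varepsilon''}.$$

The known expansions of $\varepsilon$ [18] yield $\Delta^2\simeq\sqrt\gamma/2\pi$ at weak coupling and $\Delta^2\simeq4/3\gamma$ at strong coupling. Thus $\theta$ is finite for every $\gamma$ and tends to one in both limits.

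## VI. Drift at finite force. Impenetrable impurity in the Tonks–Girardeau gas

We now take $g=G=\infty$, with $M$ arbitrary. The host maps to free fermions [18], and the Pauli principle gives more information than Eq. (12). We set $m=c=1$, so that $n=1/\pi$ and the Fermi sea is $|v|<1$. In this section lengths and times are measured in units of $L$.

### A. Phase-space inequality

We do not know in advance that the impurity has a sharp position on this scale. Call a value $y$ *attainable* at time $t$ if, for every $\epsilon>0$, the probability of $|X-y|<\epsilon$ does not tend to zero as $L\to\infty$. Equation (8) and Eq. (B1) below show that, with probability tending to one, $X$ lies in any given neighborhood of the interval

$$0\le y\le\tfrac12+\tfrac12ft^2.\tag{18}$$

By compactness, the same is true of any neighborhood of the set of attainable values.

Suppose that at every earlier time $t'\le t$ the attainable values lie in $[lt',\,ut'+\eta]$, with $0\le l\le u$ and $\eta\ge0$. A free trajectory can have met the impurity only if at time $t$ it lies in

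$$\mathcal T=\big\{(x,v):\ \min(l,v)\,t\le x\le\max(u,v)\,t+\eta\big\},$$

with $x$ taken modulo one.

Let $\zeta(x)$ be the periodic sawtooth equal to $\frac12-x$ on $(0,1)$. For any real $U,\mu,J$ define

$$h(x,v)=\tfrac12(v-U)^2-\mu-J\zeta(x-y),\qquad d=\begin{cases}\max(h,0),&|v|<1,\\\max(-h,0),&|v|>1.\end{cases}$$

The function $d$ is the most that $h$ can be lowered by emptying a filled state or filling an empty one. In Appendix B we prove that every value $y$ attainable at time $t$ obeys

$$f\,(y-Ut)-J\Big(y-\frac{ft^2}2\Big)\ge-\frac12\iint_{\mathcal T}d\;dx\,dv.\tag{19}$$

The left-hand side is fixed by conservation laws. The right-hand side expresses the Pauli principle in the region the impurity could have disturbed.

### B. Absence of supersonic motion

Let $f<7/3$. Take $l=0$ and $u=1$. Let $\eta$ be the supremum of $(y-t)_+$ over attainable $y$ and $t\le\tau$. It is finite by Eq. (18).

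Suppose $\eta>0$, and choose $t$ and an attainable $y\ge t+\eta-\epsilon$. Set $U=0$, $J=4$ and $\mu=\frac52-4y$. The local chemical potential $\mu+J\zeta$ is then $\frac92-4x$ ahead of the impurity and $\frac12-4x$ behind it. In particular, $d$ vanishes for $|v|>3$. For small $\tau$ the relevant part of $\mathcal T$ does not wrap around the ring, and it has three pieces.

- Ahead of $y$, its length is at most $(v-1)_+t+\epsilon$. Here $d\le\frac12(9-v^2)$ for $1<|v|<3$, and $d=0$ otherwise. The contribution to $\frac12\iint d$ is at most $\frac t4\int_1^3(v-1)(9-v^2)\,dv+O(\epsilon)=\frac53t+O(\epsilon)$.
- For $0<x<y$ we have $d\le4x$ inside the Fermi sea and $d=0$ outside it. This contributes at most $2y^2$.
- For $x<0$, both the length and $d$ are $O(t)$. This contributes $O(t^2)$.

Equation (19) becomes

$$(4-f-2y)\,y\le\tfrac53t+C(t^2+\epsilon).$$

By Eq. (18) the bracket on the left exceeds $\frac12$ for small $\tau$, so $y\le C(t+\epsilon)$. The term $2y^2$ can therefore be absorbed in the remainder. Inserting $y\ge t+\eta-\epsilon$ gives

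$$\big(\tfrac73-f\big)t+(4-f)\,\eta\le C(\tau t+\epsilon).$$

For $\tau$ small enough this implies $\eta\le C\epsilon$. Since $\epsilon$ is arbitrary, $\eta=0$. Every attainable value thus satisfies $0\le y\le t$.

### C. Force–velocity relation

Now let $l$ and $u$ be the infimum and supremum of $\xi=y/t$ over attainable values with $0<t\le\tau$. We have shown that $0\le l\le u\le1$.

Choose a trial velocity $U>0$ with $2U-1\le l$, and set $J=2U$ and $\mu=\frac12(1+U^2)$. In $\mathcal T$, at bounded $v$, one has up to terms $O(t)$

$$h=\tfrac12(v+1)(v-1-2U)\quad\text{ahead of }y,\qquad h=\tfrac12(v-1)(v+1-2U)\quad\text{behind }y.$$

The function $d$ is then supported at $v=1+r$ ahead of the impurity and at $v=-1+r$ behind it, with $0<r<2U$. Its values there are $\frac12(2\pm r)(2U-r)$.

Because $u\le1$ and $2U-1\le l$, the corresponding lengths of $\mathcal T$ are $(1+r-\xi)t$ and $(1-r+\xi)t$. They depend on neither $l$ nor $u$. Therefore

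$$\frac12\iint_{\mathcal T}d=\frac t4\int_0^{2U}(2U-r)(4+2r^2-2r\xi)\,dr+O(t^2)=t\Big(2U^2+\frac23U^4-\frac23U^3\xi\Big)+O(t^2).$$

Equation (19) now factorizes:

$$(\xi-U)\big[f-\mathcal F(U)\big]\ge-C\tau,\qquad\mathcal F(U)=2U+\tfrac23U^3.\tag{20}$$

Let $V$ solve $\mathcal F(V)=f$. Since $\mathcal F(1)=8/3$, we have $V<1$. Note also that $\mathcal F'\ge2$.

If $l<V$, take $U=(l+V)/2$, which is admissible, and let $\xi\to l$. Equation (20) gives $(V-l)^2\le2C\tau$. In all cases, then, $l\ge V-C\sqrt\tau$.

It follows that $U=V+\sqrt\tau$ is admissible for small $\tau$. Letting $\xi\to u$ in Eq. (20) gives $u\le V+C\sqrt\tau$.

We restore the units to state the result. Let $0<F<\frac73nmc^2$, and let $V$ solve Eq. (3). There are constants $C$ and $\tau_0$, depending only on $F/nmc^2$, such that for every $M$ and every $\tau\le\tau_0$,

$$\boxed{\ \lim_{L\to\infty}\operatorname{Prob}\Big(\Big|\frac{X(T)}T-V\Big|>Cc\sqrt\tau\Big)=0,\qquad T=\frac{\tau L}c\ }\tag{21}$$

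In a ring much longer than $cT$, the impurity thus has a sharp drift velocity, given by Eq. (3).

## VII. Discussion of the results

Equation (16) shows that drift cannot be avoided. It holds whether the impurity oscillates, loses its depletion cloud or runs away, so it is independent of the dispute over adiabaticity [8,9]. In a time $2\pi n/F$, one nominal Bloch period, a weakly driven impurity advances on average by at least $K/\theta$ interparticle spacings. The heating rate is at least $\sigma_0F^2/\theta$. Together with Eq. (17), this identifies the strong-coupling mobility of Refs. [5,7] as the minimum over all impurities in scale-invariant liquids.

Equations (2) and (3) agree in the linear regime, but their cubic terms differ by a factor of three. At $F=F_{\max}$ the exact drift is $0.82c$, while Eq. (2) gives $0.62c$. Equation (3) is the difference of the Fermi pressures at the densities $n(1\pm V/c)$ on the two sides of the impurity. A theory with linear phonons omits part of this compression effect, which enters at the same order as the corrections it keeps. This may also explain the mismatch found numerically in the weakly interacting gas [10].

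Several questions remain open. We have not proved that Bloch oscillations occur, nor the full SGK formula at finite $G$, where we obtain only the lower bound. The upper bound and the nonlinear law are proved at $G=\infty$, and we have not shown that this limit commutes with $L\to\infty$. We expect $\theta$ to be removable in the Lieb–Liniger gas at finite $\gamma$, but this requires a proof that the time-averaged stress relaxes to the pressure. Finally, the restriction $F<\frac76F_{\max}$ comes only from the estimate of Section VI B. Equation (3) itself reaches the sound velocity at $F=\frac43F_{\max}$.

## Appendix A: Derivation of the static inequality

Let $A$ be small enough that $1+2\lambda$ and $1+s\lambda$ are positive. The one-body terms of the impurity are then bounded below by a constant, and its repulsion from the liquid is positive. We discard both, after which $X$ is only a parameter.

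Cut the ring into cells of length $\ell$ with $1\ll\ell\ll L$. We lower the energy by imposing Neumann conditions and dropping interactions between different cells. In each cell we complete the square:

$$\frac{\hat p(1+2\lambda)\hat p}{2m}+\frac12\{\beta,\hat p\}=\frac{(\hat p+\mathcal A)(1+2\lambda)(\hat p+\mathcal A)}{2m}-\frac{m\beta^2}{2(1+2\lambda)},\qquad\mathcal A=\frac{m\beta}{1+2\lambda}.$$

On an interval, $\mathcal A$ is removed by a gauge transformation. We then replace each coefficient by its minimum over the cell, subtract $e'(n)$ times the particle number, and minimize over that number. The result is $\ell\,\omega+o(\ell)$, where

$$\omega(\alpha,\beta,\lambda)=\inf_\rho\Big\{e_\lambda(\rho)-\Big[e'(n)-m\alpha+\frac{m\beta^2}{2(1+2\lambda)}\Big]\rho\Big\}.\tag{A1}$$

Here $e_\lambda$ is the energy density with the kinetic energy multiplied by $1+2\lambda$ and the interaction by $1+s\lambda$. The convergence is locally uniform in the coefficients, because ground-state energies are concave in them. The cell containing a jump of $\alpha$ contributes only $O(\ell)$.

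Since $E_0-e'(n)N=L\,\omega(0,0,0)+o(L)$, the expectation value in Eq. (12) is at least

$$\Big\langle\int\big[\omega(\alpha,\beta,\lambda)-\omega(0,0,0)\big]dx\Big\rangle-o(L).$$

It remains to expand $\omega$. For $s\ne2$ and finite $g$, rescaling lengths gives

$$e_\lambda(\rho)=(1+2\lambda)\,k^{-3}e(k\rho),\qquad k^{2-s}=\frac{1+2\lambda}{1+s\lambda}.$$

To second order, $k=1+\lambda-\frac12(1+s)\lambda^2$ and $(1+2\lambda)k^{-2}=1+s\lambda^2$. The first two derivatives of $e(kn)/k$ at $k=1$ are $p$ and $nmc^2-2p$. Hence

$$e_\lambda(\rho)=e(\rho)+\lambda\,p(\rho)-\tfrac12nmc^2\Delta^2\lambda^2+o\big(\lambda^2+(\rho-n)^2\big),$$

with $\Delta$ given by Eq. (11). Concavity in $\lambda$ shows that $\Delta^2\ge0$. For $s=2$ or $g=\infty$ one has $e_\lambda=(1+2\lambda)e$, and the expansion holds with $\Delta=0$.

Convexity and $e''(n)>0$ keep the minimizer in Eq. (A1) close to $n$. Using $e''=mc^2/n$ and $p'=mc^2$, with $c=1$, we find

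$$\omega(\alpha,\beta,\lambda)-\omega(0,0,0)=nm\alpha+p\lambda-nm\,q+o(A^2).$$

This proves Eq. (12).

## Appendix B: Derivation of the phase-space inequality

We keep $m=c=1$ but return to microscopic lengths and times. The time in Eq. (19) is now $tL$.

### 1. Impenetrability as a conservation law

Define $S=\sum_{i\ge1}\zeta\big((x_i-X)/L\big)$, so that $|S|\le N/2$. In unwrapped coordinates,

$$S=\frac N2+\Big(n+\frac ML\Big)X-\frac ZL,\qquad Z=MX+\sum_{i\ge1}x_i,\qquad\dot Z=P.$$

Initially $\|S\Psi_0\|=o(L)$. Otherwise, for some smooth $\chi$ supported away from zero on one side, $\chi(S/L)\Psi_0$ would have a norm that does not vanish along a subsequence. By Eqs. (6) and (7), this state would have energy $E_0+o(L)$ after normalization. Equation (12) with $\alpha=\pm\epsilon\zeta$ would then give $\langle S\rangle=o(L)$, a contradiction.

Integrating $\dot Z=P$ and using Eq. (6), we get

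$$\big\|\big(S-nX+\tfrac12nft^2L\big)\Psi_{tL}\big\|=o(L).\tag{B1}$$

This yields the upper limit in Eq. (18). It also shows that $\|X\Psi\|$ and $\langle H_0\rangle$ are $O(L)$.

### 2. Forces on the two faces of the impurity

Let $1/m_r=1+1/M$. The mean forces exerted on the two faces are

$$\pi_\pm=\frac1{2m_r}\sum_{i\ge1}\int\big|\partial_i\Psi\big|^2_{x_i=X\pm0}.$$

These boundary values exist because the ordered configuration space is convex, so that $\Psi$ has square-integrable second derivatives [20].

Put $\bar x=Z/(N+M)$ and $D=\frac12\sum_{i\ge0}\{x_i-\bar x,\hat p_i\}$. Integration by parts gives

$$\frac{d\langle D\rangle}{dt}=2\langle H_0\rangle-\frac{\langle P^2\rangle}{N+M}+F\langle X-\bar x\rangle-L\pi_-,\qquad\frac{d\langle\hat p_0\rangle}{dt}=F+\pi_--\pi_+.$$

Only $\pi_-$ appears in the first identity, because a dilation moves only the boundary $x_N=X+L$. Since $|x_i-\bar x|\le L$, we have $\langle D\rangle=O(L^2)$. Also $\langle\hat p_0\rangle=O(\sqrt L)$. Therefore

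$$\int_0^{tL}(\pi_++\pi_-)\,dt'=O(L).\tag{B2}$$

### 3. Wave packets

Take fermion wave packets centered at $(x,v)$, with a smooth, even and compactly supported momentum profile of width $L^{-1/2}$. They resolve the identity with the measure $dx\,dv/2\pi$, where $\int dv/2\pi$ stands for $L^{-1}\sum_v$. Let them evolve freely. For times $O(L)$ each stays within $O(\sqrt L)$ of its classical trajectory, up to rapidly decaying tails.

Let $\nu(x,v)\in[0,1]$ be the occupation of the packet currently centered at $(x,v)$, and let $\nu_0=\mathbf 1_{|v|<1}$. Initially the gas has the energy of the Fermi sea up to $o(L)$, so

$$\iint(v^2-1)(\nu-\nu_0)\,dx\,dv=o(L).$$

The integrand is nonnegative. Thus $\iint|\nu-\nu_0|=o(L)$ at $t=0$, on every bounded range of $v$.

### 4. Packets that avoid the impurity

Let $\mathcal K$ be a compact set of pairs $(x/L,v)$ at the final time. Let it be disjoint from $\mathcal T$, and either wholly inside or wholly outside the Fermi sea. Denote by $\hat a$ the one-body operator obtained by integrating the packet projectors over $\mathcal K$, and by $N_{\mathcal K}$ its second quantization. Then $0\le\hat a\le1$.

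The density $\rho_{\mathcal K}(z)=\langle z|\hat a|z\rangle$ is uniformly bounded. At each earlier time it is $o(1)$ in a macroscopic neighborhood of the attainable values. By dominated convergence,

$$\int_0^{tL}\langle\rho_{\mathcal K}(X)\rangle\,dt'=o(L).\tag{B3}$$

The antisymmetric wave function solves the Schrödinger equation without the impurity–gas interaction, with an added source $\sum_i\delta(x_i-X)\,q_i$. Here $q_i$ is the jump of $\partial_i\Psi$ at $x_i=X$ divided by $2m_r$, so $\sum_i\|q_i\|^2\le(\pi_++\pi_-)/m_r$.

Only the source changes $\langle N_{\mathcal K}\rangle$. For $j\ne i$, the function $\hat a_j\Psi$ still vanishes at $x_i=X$ and does not contribute. The terms with $j=i$ combine into a fermion annihilation operator for the orbital $\hat a|X\rangle$, whose norm is at most $\rho_{\mathcal K}(X)^{1/2}$. Consequently,

$$\Big|\frac{d\langle N_{\mathcal K}\rangle}{dt}\Big|\le2\Big(\frac{\pi_++\pi_-}{m_r}\Big)^{1/2}\langle\rho_{\mathcal K}(X)\rangle^{1/2}.$$

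By Eqs. (B2) and (B3) and the Cauchy–Schwarz inequality, $\langle N_{\mathcal K}\rangle$ changes by $o(L)$. Since $\nu-\nu_0$ has a fixed sign on $\mathcal K$, at the final time

$$\iint_{\mathcal K}|\nu-\nu_0|\,dx\,dv=o(L).\tag{B4}$$

### 5. Conditioning on the position

Let $y$ be attainable. Take a smooth $0\le\chi(X/L)\le1$, equal to one near $y$ and supported within $\epsilon$ of it. Along a subsequence, $\|\chi\Psi\|$ is bounded away from zero. In the normalized state $\chi\Psi/\|\chi\Psi\|$, Eqs. (6), (7) and (B1) give

$$\langle H_0\rangle-E_0=nfyL,\qquad\langle P\rangle=nftL,\qquad\langle S\rangle=n\big(y-\tfrac12ft^2\big)L,$$

each up to $O(\epsilon L)+o(L)$.

The function $\chi$ commutes with the occupation numbers. Both $\nu$ and $1-\nu$ therefore grow by at most a constant factor under this conditioning, and Eq. (B4) remains valid.

We now sum $h(x/L,v)\,(\nu-\nu_0)$ over all packets. The velocity-dependent terms reproduce the energy and momentum of the gas. The impurity's own contribution obeys $\hat p_0^2/2M-U\hat p_0\ge-MU^2/2$.

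The sawtooth term reproduces $S$, except for particles within $2\epsilon L$ of the impurity. By the Pauli principle there are $O(\epsilon^{2/3}L)$ such particles, since the energy is $O(L)$. Thus

$$\frac1{nL}\iint h\,(\nu-\nu_0)\frac{dx\,dv}{2\pi}\le f(y-Ut)-J\big(y-\tfrac12ft^2\big)+O(\epsilon^{2/3})+o(1).$$

On the other hand, $h(\nu-\nu_0)\ge-d$ everywhere, and $d$ is bounded and vanishes at large $|v|$. By Eq. (B4), compact sets outside $\mathcal T$ contribute nothing as $L\to\infty$. Exhausting the complement of $\mathcal T$ by such sets, letting $\epsilon\to0$ and using $2\pi n=2$ gives Eq. (19).
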